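\documentclass[10pt,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\veps}{\varepsilon}

\title{Sparse Sensing Approaches the Singleton Bound: Optimal Polynomial-Time Rank Minimization over Finite Fields}
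\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering every $n\times n$ matrix of rank at most $r\le n/2$ over a finite field takes at least $2nr$ linear measurements. Codes that meet this bound exactly have more than $n-2r$ non-zero entries in every sensing matrix, while the known guarantees for sparse random and expander-based sensing use at least $4nr-4r^2$ measurements. This paper shows that when $r$ is proportional to $n$, sparsity costs asymptotically nothing. Over every finite field, we construct $2nr+o(n^2)$ explicit sensing matrices with $n^{o(1)}$ non-zero entries each, from which all matrices of rank at most $r$ are recovered in polynomial time. Equivalently, there are efficiently decodable rank-metric codes with parity checks of weight $n^{o(1)}$ that approach the Singleton bound, and so exceed the Gilbert--Varshamov distance at every rate. The codes are subcodes of Gabidulin codes, obtained by covering an interval with the supports of sums of functions of small period. Two further results complete the picture. A fixed matrix can be recovered in polynomial time from $2nr-r^2+\veps n^2$ measurements of bounded weight, with a sharp extension to noisy measurements. In contrast, decoding the ensemble with independent sparse entries is at least as hard as the planted MinRank problem.
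\end{abstract}

\section{Introduction}
In rank minimization over a finite field $\F_q$, an unknown matrix $\bX\in\F_q^{n\times n}$ of rank at most $r$ is to be computed from its inner products with $k$ sensing matrices. This is also the syndrome decoding problem for a linear rank-metric code, with the sensing matrices as parity checks. Such codes correct crisscross errors in data arrays~\cite{Roth} and packet errors in network coding~\cite{SKK08}.

Tan, Balzano and Draper~\cite{TBD} determined the limits of the problem for random sensing when $r/n\to\gamma$. They showed that about $2nr-r^2$ measurements are necessary and sufficient to recover a fixed matrix (weak recovery), and that about $4nr-4r^2$ suffice to recover all matrices at once (strong recovery). Their main result is that random sensing matrices with $\Omega(n\log n)$ non-zero entries need no more measurements than dense ones. Their decoder takes exponential time.

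\subsection{Motivations}
The purpose of sparsity in~\cite{TBD} is computational. That paper asks for sparse rank-metric codes with tractable decoders, for guarantees that apply to deterministic sensing matrices, and whether sparsity must be paid for with additional measurements. The best conceivable answer is a single scheme that is sparse, explicit, efficiently decodable, correct on every low-rank matrix, and optimal in $k$.

There is a reason to doubt that such a scheme exists. The optimal $k$ for strong recovery is the Singleton bound $2nr$, which is attained by the codes of Delsarte, Gabidulin and Roth~\cite{Del,Gab,Roth}. Over an algebraically closed field, however, $4nr-4r^2$ measurements are necessary~\cite{Roth}. A construction that remains correct when the field is extended therefore cannot go below $4nr-4r^2$. This includes constructions that rely only on the expansion of a sparse graph. Gabidulin codes do better by using the Frobenius automorphism of $\F_{q^n}$, and each of their parity checks involves more than $n-2r$ entries. We show that their advantage can nevertheless be obtained with very sparse checks.

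\subsection{Main Contributions}
There are three contributions.

Firstly, our main result (Theorem~\ref{thm:main}) gives the scheme described above. For every finite field, it achieves strong recovery in deterministic polynomial time from
\[
k\le 2nr+7n^2/\log^2 n
\]
measurements. Each measurement involves $n^{o(1)}$ entries of $\bX$, and each entry takes part in $n^{o(1)}$ measurements. Compared with the sparse strong recovery result of~\cite{TBD}, the number of measurements falls by a factor of $2(1-\gamma)$ to the optimum, the weight falls from $n\log n$ to $n^{o(1)}$, and neither randomness nor exhaustive search is needed.

Secondly, for weak recovery we come within $\veps n^2$ of the limit $2nr-r^2$ with sensing matrices of bounded weight and a polynomial-time decoder (Theorem~\ref{thm:weak}). Logarithmic weight suffices to reach the limit under random noise (Corollary~\ref{cor:noise}), where the bounds in~\cite{TBD} do not match.

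Thirdly, we show that a polynomial-time decoder for the sparse random ensemble of~\cite{TBD} would solve planted MinRank, a problem on which post-quantum cryptosystems are based (Theorem~\ref{thm:hard}). If that problem is hard, then sparsity alone does not make decoding tractable, and the sensing matrices have to be designed.

\subsection{Related Work}
Table~\ref{tab:comp} lists the closest results. Roth~\cite{Roth} obtained rank-metric codes by placing a Hamming-metric code on each diagonal, and Forbes and Shpilka~\cite{FS} gave a polynomial-time decoder for them. Over large fields this achieves $4nr-4r^2$ with weight $n$. With expander codes on the diagonals it gives bounded weight and a larger $k$. We use that version as a component in Section~\ref{sec:weak}. Montanari and Urbanke~\cite{MU} and Silva, Kschischang and K\"otter~\cite{SKK10} decode uniformly random errors by error trapping, which is the other component.

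Low rank parity check codes~\cite{LRPC} are a different analog of LDPC codes, with decoders that fail on some errors. In rank-metric codes with locality~\cite{Kadhe}, only part of the parity checks are local. In the Hamming metric, expanders give codes near the Singleton bound over large alphabets~\cite{AEL}, but there the Singleton and Gilbert--Varshamov bounds nearly coincide. For square matrices the two bounds differ over every field. To our knowledge, no earlier family of square rank-metric codes with parity checks of weight $o(n)$ exceeds the asymptotic Gilbert--Varshamov distance, even non-constructively.

\begin{table*}[t]
\centering
\caption{Recovery of $n\times n$ matrices of rank $r=\Theta(n)$. Terms $\veps n^2$ and $o(n^2)$ in $k$ are omitted}
\begin{tabular}{|l||c|c|c|c|}\hline
Scheme & Guarantee & $k$ & Non-zeros per sensing matrix & Decoding time\\\hline
Gabidulin codes \cite{Del,Gab,Roth} & strong & $2nr$ & more than $n-2r$ & polynomial\\\hline
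Sparse random \cite{TBD} & strong & $4nr-4r^2$ & $\Theta(n\log n)$ & exponential\\\hline
Diagonal codes, large $q$ \cite{Roth,FS} & strong & $4nr-4r^2$ & at most $n$ & polynomial\\\hline
Theorem~\ref{thm:main} & strong & $2nr$ & $n^{o(1)}$ & polynomial\\\hline\hline
Error trapping \cite{SKK10} & uniformly random $\bX$ & $2nr-r^2$ & $1$ & polynomial\\\hline
Sparse random \cite{TBD} & weak & $2nr-r^2$ & $\Theta(n\log n)$ & exponential\\\hline
Theorem~\ref{thm:weak} & weak & $2nr-r^2$ & $O_\veps(1)$ & polynomial\\\hline
\end{tabular}
\label{tab:comp}
\end{table*}

The main construction was suggested by the discoveries that Hadamard matrices~\cite{AW17} and Fourier and circulant matrices~\cite{DL} are sums of a sparse matrix and a matrix of low rank. Such a decomposition alone would leave dense measurements for the low-rank part, so we give a direct construction. It borrows two known devices. One is interpolation on the typical values of a sum of bits, as used by Alman and Williams~\cite{AW15,AW17}. The other is the estimation of an integer from truncated Chinese remainder fractions, as in~\cite{HAB}. The reduction in Section~\ref{sec:hard} is close in spirit to the planting of sparse parity checks by Christ and Gunn~\cite{CG} and to the dense-to-sparse reductions of Bangachev et al.~\cite{BBTV}.

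\subsection{Outline of Paper}
Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:nec} gives the lower bounds. Section~\ref{sec:strong} contains the main result. Section~\ref{sec:weak} treats weak recovery and noise, and Section~\ref{sec:hard} treats the sparse random ensemble. Section~\ref{sec:codes} translates the results into the language of codes, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Problem Setup and Model}\label{sec:model}
\subsection{Notation}
The field $\F_q$ is fixed and has characteristic $p$. We write $[n]:=\{1,\ldots,n\}$, $\Z_N:=\Z/N\Z$, and $\mathcal R_r$ for the set of matrices in $\F_q^{n\times n}$ of rank at most $r$, where $r\ge1$. The \emph{weight} of a matrix is its number of non-zero entries. Logarithms are to base $2$ unless a base is shown. \emph{Explicit} means computable in deterministic time polynomial in $n$.

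We use two standard facts~\cite[Sec.~3.4]{LN}. Let $v_1,\ldots,v_\rho$ be $\F_q$-linearly independent elements of an extension field, with span $\mathcal V$. Then the \emph{Moore matrix} $(v_l^{q^j})_{0\le j<\rho,\,l\in[\rho]}$ is invertible. Also, $\prod_{v\in\mathcal V}(z-v)$ has the form $\sum_{j=0}^{\rho}c_jz^{q^j}$.

\subsection{System Model}
A \emph{sensing operator} is a list of matrices $\bH_1,\ldots,\bH_k\in\F_q^{n\times n}$. The decoder knows the operator and observes
\begin{equation}\label{eq:model}
y_a=\langle\bH_a,\bX\rangle:=\sum_{i,j}[\bH_a]_{i,j}[\bX]_{i,j},\qquad a\in[k].
\end{equation}
In the \emph{noisy model}, independent samples of a fixed, known distribution on $\F_q$ are added to the $y_a$. Its base-$q$ entropy is denoted by $h_0<1$.

\begin{definition}
A sensing operator is \emph{$w$-sparse} if every $\bH_a$ has weight at most $w$ and every position $(i,j)$ is non-zero in at most $w$ of the $\bH_a$.
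\end{definition}

\subsection{Weak Versus Strong Recovery}
An operator and a decoder achieve \emph{strong recovery} if the decoder is correct for all $\bX\in\mathcal R_r$. A random operator and a decoder achieve \emph{weak recovery with error $P_e$} if, for each fixed $\bX\in\mathcal R_r$, the decoder is correct with probability at least $1-P_e$. Under strong recovery, $\bX$ is the unique matrix of minimum rank satisfying~\eqref{eq:model}, so the decoder solves the rank minimization problem exactly.

\section{Necessary Conditions for Recovery}\label{sec:nec}
The following bounds are the benchmarks for our constructions. Part (a) refines the usual proof of the Singleton bound, and part (b) is the converse argument of~\cite{TBD}.

\begin{proposition}[Converse]\label{prop:conv}
(a) For $r\le n/2$, strong recovery requires $k\ge2nr$. If every sensing matrix has weight at most $w\le n$, it requires
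\begin{equation}\label{eq:conv}
k\left[1-\binom{n-w}{2r}\Big/\binom{n}{2r}\right]\ge 2nr .
\end{equation}
(b) Weak recovery with error $P_e$ requires
\[
k(1-h_0)\ge(1-P_e)(2nr-r^2)-3,
\]
where $h_0=0$ in the noiseless model.
\end{proposition}

By~\eqref{eq:conv}, $k=2nr$ forces $w>n-2r$. Moreover, if $w$ is bounded and $r/n\to\gamma\in(0,1/2)$, the ratio of binomial coefficients stays bounded away from zero. Hence $k=(2+o(1))nr$ forces $w\to\infty$.

\begin{proof}
(a) The matrices supported on a given set of $2r$ rows form a space of dimension $2nr$. Each is a difference of two members of $\mathcal R_r$, so the operator is injective on this space. Thus at least $2nr$ sensing matrices have a non-zero entry in these rows. Averaging over the set of rows gives~\eqref{eq:conv}.

(b) Counting the rank-$r$ matrices with an invertible leading $r\times r$ block gives $|\mathcal R_r|\ge q^{2nr-r^2}/4$. For uniform $\bX\in\mathcal R_r$, the measurements carry at most $k(1-h_0)$ $q$-ary units of information about $\bX$ given the operator. Fano's inequality gives the claim.
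\end{proof}

\section{Sparse Sensing Matrices: Strong Recovery}\label{sec:strong}
\begin{theorem}[Sparse strong recovery at the Singleton bound]\label{thm:main}
There is an absolute constant $C$ such that, for every finite field $\F_q$, all sufficiently large $n$ and all $r\le n/2$, there is an explicit $w$-sparse sensing operator with
\begin{align}
k&\le 2nr+7n^2/\log^2n,\label{eq:k}\\
w&\le\exp\big(C\sqrt{\log n}\,(\log\log n)^2\big),\label{eq:w}
\end{align}
and a deterministic polynomial-time decoder that recovers every $\bX\in\mathcal R_r$.
\end{theorem}

When $r=\Theta(n)$, the bound~\eqref{eq:k} is $(2+o(1))nr$ and matches Proposition~\ref{prop:conv}. That proposition also shows that some excess over $2nr$, and some growth of $w$, cannot be avoided.

The idea is as follows. A matrix has one Gabidulin syndrome for each power $j$ of the Frobenius automorphism, and the decoder needs those with $0\le j<2r$. In a suitable basis, multiplying the $j$-th syndrome by a periodic function of $j$ with small period is a sparse linear operation on the matrix. The same is then true for a sum of such functions. The support of one periodic function is spread evenly, but a sum of them can cancel almost everywhere outside a prescribed interval. We can therefore measure the required syndromes sparsely, at the price of measuring a few others too.

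\subsection{Covering an Interval Using Periodic Functions}
Put $\lambda:=\lceil\log n\rceil$. Throughout this section $n$ exceeds an absolute constant. We first enlarge $n$ slightly so that it has many small coprime factors.

\begin{lemma}[Choice of dimension]\label{lem:size}
There are explicit pairwise coprime integers $n_1,\ldots,n_t\le\lambda^6$ such that $t\le2\lambda/\log\lambda<\lambda$ and $N:=n_1\cdots n_t$ satisfies $n\le N\le(1+\lambda^{-2})n$.
\end{lemma}

\begin{proof}
By Chebyshev's estimate there are more than $\lambda$ primes in $(\lambda,\lambda^2]$, so their product exceeds $n$. List them in increasing order, and let $P=n_1\cdots n_{t-1}$ be the longest initial product that is at most $n/\lambda^3$. Then $\lambda^3\le n/P<\lambda^5$. The bound on $t$ follows from $\lambda^{t-1}\le P\le2^\lambda$.

Each of these $t-1$ primes exceeds $t$, so it divides at most one of the $t$ consecutive integers starting at $\lceil n/P\rceil$. One of those integers is therefore coprime to $P$. Call it $n_t$. Then $n_t\le\lambda^6$ and $n\le Pn_t\le n+tP\le(1+\lambda^{-2})n$.
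\end{proof}

For $S\subseteq[t]$, write $n_S:=\prod_{i\in S}n_i$.

\begin{definition}
A function $g:\Z_N\to\F_q$ has \emph{order at most $D$} if $g=\sum_{|S|\le D}f_S$, where $f_S:\Z_N\to\F_q$ and $f_S(j)$ depends only on $j\bmod n_S$.
\end{definition}

\begin{lemma}[Covering an interval]\label{lem:cover}
For every $d\in[N]$, there are explicit functions $g_1,\ldots,g_\lambda:\Z_N\to\F_q$ of order at most $D=O(\sqrt\lambda\log\lambda)$ such that $J:=\bigcup_m\supp g_m$ satisfies
\[
\{0,\ldots,d-1\}\subseteq J,\qquad |J|\le d+5N/\lambda^2 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:cover}. Modulo $1$, the fraction $j/N$ is a sum of $t$ terms, one for each residue $j\bmod n_i$. It can be located accurately by counting the ones in each of the first $O(\log\lambda)$ binary digits of these terms. For most $j$, each count lies in a window of width $O(\sqrt\lambda)$, where interpolation has low degree. Translates of the construction cover the remaining $j$.

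\subsection{Functions of Low Order Give Sparse Measurements}
Let $\K:=\F_{q^N}$, and let $\K_S$ be its subfield of degree $n_S$ over $\F_q$. For each $i$, choose a basis $\beta^{(i)}_1,\ldots,\beta^{(i)}_{n_i}$ of $\K_{\{i\}}$ over $\F_q$. The $n_S$ products $\prod_{i\in S}\beta^{(i)}_{b_i}$ span the compositum of the fields $\K_{\{i\}}$, $i\in S$. By coprimality the compositum is $\K_S$, so these products are a basis of it. In particular,
\[
\beta_b:=\prod_{i=1}^t\beta^{(i)}_{b_i},\qquad b\in\Omega:=[n_1]\times\cdots\times[n_t],
\]
is a basis of $\K$. All of this is explicit, because irreducible polynomials of a given degree over a fixed field can be found in deterministic polynomial time~\cite{Shoup}.

Index the rows and columns of $\bX\in\F_q^{N\times N}$ by $\Omega$. Identify $\bX$ with the vector $\bx\in\K^\Omega$ given by $x_b:=\sum_{a\in\Omega}[\bX]_{a,b}\beta_a$. Let $\bM$ be the invertible Moore matrix $(\beta_b^{q^j})_{j\in\Z_N,\,b\in\Omega}$. The \emph{syndromes} of $\bX$ are
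\[
s_j:=[\bM\bx]_j=\sum_{b\in\Omega}\beta_b^{q^j}x_b,\qquad j\in\Z_N .
\]
For $g:\Z_N\to\F_q$, define
\[
\bG(g):=\bM^{-1}\diag(g)\,\bM .
\]
Under the identification of $\K^\Omega$ with $\F_q^{N\times N}$, the map $\bx\mapsto\bG(g)\bx$ is given by an $N^2\times N^2$ matrix over $\F_q$. We call it the \emph{expansion} of $\bG(g)$.

\begin{lemma}[Sparsity]\label{lem:sparse}
If $g$ has order at most $D$, then every row and every column of the expansion of $\bG(g)$ has at most $\lambda^{13D}$ non-zero entries.
\end{lemma}

\begin{proof}
First let $f(j)$ depend only on $j\bmod n_S$. By the Chinese remainder theorem, identify $j$ with the pair $(j\bmod n_S,\ j\bmod n_{S^c})$. Split $b$ into its coordinates inside and outside $S$. For $z\in\K_S$, the power $z^{q^j}$ depends only on $j\bmod n_S$, and likewise for $S^c$. Hence
\[
\bM=\bM_S\otimes\bM_{S^c},\qquad\diag(f)=\mathbf{D}\otimes\bI,
\]
where $\bM_S$ is the Moore matrix of the product basis of $\K_S$, and $\mathbf D$ is diagonal over $\F_q$. It follows that
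\begin{equation}\label{eq:kron}
\bG(f)=(\bM_S^{-1}\mathbf D\,\bM_S)\otimes\bI .
\end{equation}

By~\eqref{eq:kron}, the entry $[\bG(f)]_{b',b}$ lies in $\K_S$, and it is zero unless $b$ and $b'$ agree outside $S$. Multiplying $\beta_a$ by an element of $\K_S$ gives an $\F_q$-combination of those $\beta_{a'}$ for which $a$ and $a'$ agree outside $S$. Thus output entry $(a',b')$ can depend on input entry $(a,b)$ only when both pairs agree outside $S$. Each row and column of the expansion of $\bG(f)$ therefore has at most $n_S^2$ non-zero entries.

Since $\bG(g)$ is linear in $g$, the corresponding number for $g$ is at most
\[
\sum_{|S|\le D}n_S^2\le(t+1)^D\lambda^{12D}\le\lambda^{13D}.\qedhere
\]
\end{proof}

\subsection{The Sensing Operator and Its Decoder}
The last ingredient is the classical decoder~\cite{Gab,Roth}. We include a short proof for completeness.

\begin{lemma}[Syndrome decoding]\label{lem:gab}
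If $\rank(\bX)\le r\le N/2$, then $\bX$ can be computed from $s_0,\ldots,s_{2r-1}$ in deterministic polynomial time.
\end{lemma}

\begin{proof}
Write $\bX=\bU\bV^T$, where $\bU$ and $\bV$ have $\rho=\rank(\bX)$ columns. Let $u_l,v_l\in\K$ be the elements whose coordinate vectors in the basis $(\beta_b)$ are these columns. Each of the two families is independent over $\F_q$, and $s_j=\sum_lu_lv_l^{q^j}$. The decoder can form the matrix with entries
\[
s_{i+j}^{q^{-i}}=\sum_{l=1}^\rho u_l^{q^{-i}}v_l^{q^j},\qquad0\le i<r,\quad0\le j\le r.
\]
By the Moore criterion, $(u_l^{q^{-i}})$ has full column rank. So the right kernel of the displayed matrix consists of the $(c_0,\ldots,c_r)$ for which $\sum_jc_jz^{q^j}$ vanishes on $\mathcal V:=\mathrm{span}_{\F_q}\{v_l\}$. One of these polynomials is $\prod_{v\in\mathcal V}(z-v)$. Their common zero set is thus exactly $\mathcal V$, and it is found by linear algebra.

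Changing the factorization of $\bX$, we may take the $v_l$ to be any basis of $\mathcal V$. The $u_l$ are then obtained from $s_0,\ldots,s_{\rho-1}$ by inverting a Moore matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pad $\bX$ with zeros to size $N\times N$, and apply Lemma~\ref{lem:cover} with $d=2r$. The matrix $\bG(g_m)$ has the same row space over $\K$ as $\diag(g_m)\bM$. This is the span of the rows of $\bM$ indexed by $\supp g_m$. Consequently the rows of $\bG(g_1),\ldots,\bG(g_\lambda)$ together span the same space as the rows of $\bM$ indexed by $J$.

By Gaussian elimination, select $|J|$ of the rows of $\bG(g_1),\ldots,\bG(g_\lambda)$ that form a basis of this space. Let $\bG^*$ be the matrix of the selected rows. The measurements are the coordinates, in the basis $(\beta_a)$, of the entries of $\bG^*\bx$. Their number is
\[
k=N|J|\le2rN+5N^2/\lambda^2\le2nr+7n^2/\lambda^2 .
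\]

Each measurement is a row of the expansion of some $\bG(g_m)$, restricted to the original $n^2$ positions, and no row is used twice. By Lemma~\ref{lem:sparse}, the operator is $\lambda^{13D+1}$-sparse. Since $D=O(\sqrt\lambda\log\lambda)$, this gives~\eqref{eq:w}.

Finally, $J$ contains $0,\ldots,2r-1$. Each of $s_0,\ldots,s_{2r-1}$ is therefore a known $\K$-linear combination of the entries of $\bG^*\bx$. The decoder computes these syndromes and applies Lemma~\ref{lem:gab}.
\end{proof}

\section{Sparse Sensing Matrices: Weak Recovery}\label{sec:weak}
\subsection{The Noiseless Case}
If a small probability of error is allowed, then $r^2$ further measurements can be saved and the weight can be bounded.

\begin{theorem}[Weak recovery with bounded weight]\label{thm:weak}
For every $\veps\in(0,1)$ there are constants $w,c>0$ such that the following holds for all large $n$ and all $r\le n$. There is a random $w$-sparse operator, samplable in polynomial time, with
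\[
k\le2nr-r^2+\veps n^2,
\]
and a polynomial-time decoder that achieves weak recovery with error $e^{-cn}$. There is also an explicit operator with the same bounds on $k$ and $w$ for which the decoder fails on at most a fraction $q^{-cn^2}$ of the matrices of rank $r$.
\end{theorem}

The proof is in Appendix~\ref{app:weak}. A sparse form of error trapping finds $\bX$ up to a matrix of small rank. The following lemma then removes the remainder. It combines the reduction of Forbes and Shpilka~\cite{FS} with expander codes~\cite{SS,XH}, and is proved in Appendix~\ref{app:clean}.

\begin{lemma}[Recovery at small rank]\label{lem:clean}
For every $\eta>0$ there are $\zeta,w_0>0$ such that, for all large $n$, some explicit operator with at most $\eta n^2$ sensing matrices, each of weight at most $w_0$, allows polynomial-time recovery of all matrices of rank at most $\zeta n$.
\end{lemma}

\subsection{The Noisy Case}
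\begin{corollary}[Achievability under random noise]\label{cor:noise}
Fix $\veps>0$. In the noisy model, weak recovery with error $O(1/n)$ is achieved in polynomial time by an $O(\log n)$-sparse random operator with
\[
k\le\frac{2nr-r^2}{1-h_0}+\veps n^2 .
\]
\end{corollary}

This matches Proposition~\ref{prop:conv}(b). For $q=2$, $\gamma=0.05$ and crossover probability $0.02$, it lowers the sufficient value of $k/n^2$ from about $0.32$ in~\cite{TBD} to the converse value of about $0.114$. Unlike the decoder in~\cite{TBD}, ours uses the noise distribution.

\begin{proof}
We concatenate~\cite{Forney}. Take the random operator of Theorem~\ref{thm:weak} with a small $\veps'$ in place of $\veps$. Split its measurements into blocks of length $\ell$, padding the last block. Multiply each block by a uniformly random $\ell'\times\ell$ matrix, where $\ell':=\lceil\ell/(1-h_0-2\veps')\rceil$. The resulting operator is $O(\ell)$-sparse.

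Let $\mathcal T$ be the set of noise words of length $\ell'$ that have probability at least $q^{-(h_0+\veps')\ell'}$. By Hoeffding's inequality, the noise in a block lies in $\mathcal T$ with probability $1-e^{-\Omega(\ell)}$. Some wrong value of the block is consistent with a noise word in $\mathcal T$ with probability at most $q^{\ell-\ell'}|\mathcal T|\le q^{-\veps'\ell'}$.

Take $\ell=\lceil C'\log n\rceil$ with $C'$ large. Exhaustive search within each block takes polynomial time, and all blocks are correct with probability $1-O(1/n)$. Now apply the decoder of Theorem~\ref{thm:weak}. The bound on $k$ holds for small $\veps'$ and large $n$.
\end{proof}

\section{Sparse Random Sensing Matrices}\label{sec:hard}
In the \emph{$\delta$-sparse ensemble} of~\cite{TBD}, the entries of the sensing matrices are independent. Each is zero with probability $1-\delta$ and otherwise uniform on $\F_q\setminus\{0\}$.

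In \emph{planted MinRank} with parameters $(n,m,r)$, one is given uniformly random $\bC_1,\ldots,\bC_m\in\F_q^{n\times n}$ and $\bY=\bX+\sum_iz_i\bC_i$. Here $\bX\in\mathcal R_r$ and $z\in\F_q^m$ are uniform, all choices are independent, and the task is to find $\bX$.

\begin{theorem}[Hardness of the sparse random ensemble]\label{thm:hard}
Let $k\le\alpha n^2$ with $\alpha<1$, and let $0<\delta\le1-1/q$. Put $\mu:=(1-\alpha)\delta n^2/2$, and let $m\le\mu/\ln q$. Suppose an algorithm recovers a uniform $\bX\in\mathcal R_r$ from $k$ measurements of the $\delta$-sparse ensemble with probability $\pi$. Then one call to it, with polynomial additional time, solves planted MinRank with parameters $(n,m,r)$ with probability at least $\pi-2ke^{-\mu}$.
\end{theorem}

The proof is in Appendix~\ref{app:hard}. For fixed $\alpha$, $\delta=\Omega(\frac{\log n}{n})$ and $r/n\to\gamma\in(0,1)$, we may take $m=n$. This is well inside the range where no polynomial-time algorithm for MinRank is known~\cite{CMV}. The reduction applies to every $\alpha<1$, so extra measurements do not remove the difficulty.

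\section{Coding-Theoretic Interpretations}\label{sec:codes}
The kernel of a sensing operator is a linear rank-metric code of rate at least $1-k/n^2$. Strong recovery means that its minimum rank distance exceeds $2r$. Taking $r=\lfloor(1-R)n/2\rfloor$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Sparse codes near the Singleton bound]
For every $q$ and $R\in(0,1)$, there are explicit linear codes in $\F_q^{n\times n}$ of rate at least $R-o(1)$ and relative minimum rank distance at least $1-R-o(1)$, whose Tanner graphs have maximum degree $n^{o(1)}$. All errors of rank at most $(1-R)n/2$ are corrected in polynomial time.
\end{corollary}

For comparison, the distance proved in~\cite{TBD} for both the dense and the sparse random ensemble is the Gilbert--Varshamov distance $1-\sqrt R$. At rate $1/2$, for example, the relative distance rises from about $0.293$ to $0.5$.

For matrices of size $N$, our code is $\{\bx:s_j=0\text{ for all }j\in J\}$. It is an $\F_{q^N}$-linear subcode of a Gabidulin code, of codimension $o(N)$ in it. The error and erasure decoders used in network coding~\cite{SKK08} therefore apply to it unchanged. In addition, the parity checks can be evaluated with $n^{2+o(1)}$ field operations, and updated with $n^{o(1)}$ operations when one entry changes.

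Theorem~\ref{thm:weak} concerns the higher rates $1-2\gamma<R<(1-\gamma)^2$. Among the schemes compared in~\cite{TBD}, only exhaustive search has error probability $q^{-\Omega(n^2)}$ in this range. The explicit operator of Theorem~\ref{thm:weak} achieves this order of decay for uniformly random errors, with bounded degrees and polynomial time. We do not claim that it attains the same exponent.

\section{Discussion and Conclusion}\label{sec:concl}
For rank proportional to the dimension, the limits of both strong and weak recovery are approached by sparse sensing matrices with polynomial-time decoders. In particular, the advantage of algebraic rank-metric codes over random ones survives when all parity checks have weight $n^{o(1)}$.

Theorem~\ref{thm:main} is asymptotic. With our constants, the bound~\eqref{eq:w} falls below $n$ only for extremely large $n$, and the decoder is algebraic rather than iterative. Two questions remain open. The first is whether $(2+\veps)nr$ measurements can achieve strong recovery with a weight that depends only on $\veps$ and $\gamma$. For fixed $\gamma$, inequality~\eqref{eq:conv} only forces $w=\Omega(\log(1/\veps))$. The second concerns ranks as small as $n^{1/2}$, for which the additive term in~\eqref{eq:k} dominates. Can $(2+o(1))nr$ measurements suffice there if each entry takes part in only $n^{o(1)}$ of them?

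\appendices

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
\begin{proof}
Let $I:=\{0,\ldots,d-1\}$, and set
\[
L:=\lceil3\log\lambda\rceil,\qquad h:=\lceil2\sqrt\lambda\,\rceil,\qquad D:=2hL .
\]
For real $x$, let $\|x\|$ be the distance from $x$ to the nearest integer.

\emph{Step 1: Locating $j$ from digit counts.} Let $u_i$ be an inverse of $N/n_i$ modulo $n_i$, and let $\phi_i(j)\in[0,1)$ be the fractional part of $u_ij/n_i$. It depends only on $j\bmod n_i$. Since $\sum_iu_iN/n_i\equiv1\pmod N$,
\[
\sum_{i=1}^t\phi_i(j)\equiv\frac jN\pmod 1 .
\]
For $\ell\in[L]$, let $b_{i,\ell}(j):=\lfloor2^\ell\phi_i(j)\rfloor\bmod2$ be the $\ell$-th binary digit of $\phi_i(j)$. Define the integers
\[
Z_\ell(j):=\sum_{i=1}^tb_{i,\ell}(j),
\]
and put $Z:=(Z_1,\ldots,Z_L)$ and $\psi(z):=\sum_\ell2^{-\ell}z_\ell$. Truncating $\phi_i$ to $L$ digits changes it by less than $2^{-L}$. Hence, for all $j\in\Z_N$,
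\begin{equation}\label{eq:locate}
\|\psi(Z(j))-j/N\|\le t2^{-L}\le\lambda^{-2}.
\end{equation}

\emph{Step 2: The counts are concentrated.} For uniform $j\in\Z_N$, the residues $j\bmod n_i$ are independent. So each $Z_\ell$ is a sum of $t$ independent bits. Put $a_\ell:=\lceil\mathbb EZ_\ell-h\rceil$ and
\begin{align*}
\mathcal Q&:=\prod_{\ell=1}^L\{a_\ell,\ldots,a_\ell+2h\},\\
\mathcal E&:=\{j\in\Z_N:Z(j)\notin\mathcal Q\}.
\end{align*}
The bound on $t$ gives $2h^2/t\ge4\log\lambda\ge4\ln\lambda$. By Hoeffding's inequality and a union bound over $\ell$,
\begin{equation}\label{eq:exc}
|\mathcal E|/N\le2Le^{-2h^2/t}\le2L\lambda^{-4}\le\lambda^{-3}.
\end{equation}

\emph{Step 3: Interpolation.} Fix a shift $c\in\Z_N$. For $z\in\mathcal Q$, let $F_c(z):=1$ if
\[
\|\psi(z)-(j'+c)/N\|\le\lambda^{-2}\quad\text{for some }j'\in I,
\]
and let $F_c(z):=0$ otherwise. The matrix $\big(\binom xe\big)_{0\le x,e\le2h}$ is triangular with unit diagonal, so its $L$-fold Kronecker power is invertible over $\Z$. There are thus integers $\kappa_e$ such that
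\[
P_c(z):=\sum_{e\in\{0,\ldots,2h\}^L}\kappa_e\prod_{\ell=1}^L\binom{z_\ell-a_\ell}{e_\ell}
\]
agrees with $F_c$ on $\mathcal Q$. The polynomial $P_c$ takes integer values on all of $\Z^L$, so we may define
\[
g^{(c)}(j):=P_c(Z(j+c))\bmod p\ \in\F_p\subseteq\F_q .
\]

Vandermonde's identity gives, over the integers,
\begin{align*}
\binom{Z_\ell-a_\ell}{e_\ell}&=\sum_{f=0}^{e_\ell}\binom{-a_\ell}{e_\ell-f}\binom{Z_\ell}{f},\\
\binom{Z_\ell}{f}&=\sum_{T\subseteq[t],\,|T|=f}\ \prod_{i\in T}b_{i,\ell},
\end{align*}
where the second line holds because the $b_{i,\ell}$ are bits. Hence $P_c(Z(j+c))$ is an integer combination of products of at most $2hL$ digits. Each digit $b_{i,\ell}(j+c)$ depends only on $j\bmod n_i$. Therefore $g^{(c)}$ has order at most $D$.

Suppose that $j+c\notin\mathcal E$, so that $g^{(c)}(j)=F_c(Z(j+c))$. If $j\in I$, then~\eqref{eq:locate} at $j+c$ gives $g^{(c)}(j)=1$. Conversely, if $g^{(c)}(j)\ne0$, then~\eqref{eq:locate} and the triangle inequality place $j$ in the set $I^+$ of points within cyclic distance $2N/\lambda^2$ of $I$. Thus
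\begin{equation}\label{eq:sandwich}
I\setminus(\mathcal E-c)\ \subseteq\ \supp g^{(c)}\ \subseteq\ I^+\cup(\mathcal E-c).
\end{equation}
The set $I^+$ does not depend on $c$, and $|I^+|\le d+4N/\lambda^2$.

\emph{Step 4: Choosing the shifts.} For any $T\subseteq\Z_N$, the average of $|T\cap(\mathcal E-c)|$ over $c$ is $|T||\mathcal E|/N\le|T|/\lambda^3$. Choosing $c_1,\ldots,c_\lambda$ greedily, we obtain
\[
\Big|\bigcap_{m=1}^\lambda(\mathcal E-c_m)\Big|\le N\lambda^{-3\lambda}<1 .
\]
Let $g_m:=g^{(c_m)}$. The left inclusion in~\eqref{eq:sandwich} gives $I\subseteq J$. The right inclusion and~\eqref{eq:exc} give
\[
|J|\le|I^+|+\lambda|\mathcal E|\le d+5N/\lambda^2 .
\]
Since $|\mathcal Q|=(2h+1)^L=n^{o(1)}$, every step takes time polynomial in $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:clean}}\label{app:clean}
\begin{proof}
We use the lossless expanders of Capalbo et al.~\cite{CRVW}. For every $\eta'>0$ there are constants $\Delta$ and $\kappa>0$ and, for all large $n$, an explicit bipartite graph with the following properties. It has $n$ left vertices of degree $\Delta$ and at most $\eta'n$ right vertices. Every non-empty left set $S$ with $|S|\le\kappa n$ has more than $3\Delta|S|/4$ neighbors.

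Split the right vertices into pieces of degree at most $w_0:=\lceil\Delta/\eta'\rceil$. This preserves expansion and leaves at most $2\eta'n$ right vertices. Each of them measures a vector in $\F_q^n$ by summing its coordinates along the incident edges.

\emph{Sparse vectors.} These measurements allow us to find any vector of weight at most $s\le\kappa n/2$. Start from the estimate $0$. Let $S$ be the set of wrong coordinates and $u$ the number of violated measurements, so that initially $|S|\le s$ and $u\le\Delta s$. While $u>0$, make any change to one coordinate that lowers $u$.

If $0<|S|\le2s$, then by expansion more than $\Delta|S|/2$ right vertices receive exactly one edge from $S$. These are all violated. Since $u\le\Delta s$, it follows that $|S|<2s$, and so $|S|\le2s$ after the next change. Also, some coordinate in $S$ is adjacent to more than $\Delta/2$ of these vertices, and correcting it lowers $u$. Thus the procedure ends within $\Delta s$ steps, with $S$ empty.

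\emph{Low-rank matrices.} Take $\eta':=\eta/4$ and $\zeta:=\kappa/4$. Apply the measurements above to each of the $2n-1$ antidiagonals of $\bX$, padded to length $n$. This uses at most $\eta n^2$ measurements. We recover the antidiagonals in increasing order of $i+j$.

Let $\rho(i,j)$ be the rank of the leading $i\times j$ block, with $\rho(i,j)=0$ if $ij=0$. When we reach $(i,j)$, all other entries of that block are known. Take a largest invertible submatrix of the leading $(i-1)\times(j-1)$ block, possibly empty, and border it with row $i$ and column $j$. Guess for $[\bX]_{i,j}$ the unique value that makes the bordered matrix singular.

The guess is right if $\rho(i,j)=\rho(i-1,j-1)$. Otherwise, either $\rho(i,j)>\rho(i-1,j)$ or $\rho(i-1,j)>\rho(i-1,j-1)$. In the first case, row $i$ of $\bX$ is outside the span of the earlier rows. In the second, column $j$ is outside the span of the earlier columns. There are $\rank(\bX)$ such rows and $\rank(\bX)$ such columns. So at most $2\zeta n=\kappa n/2$ guesses on an antidiagonal are wrong, and the sparse vector decoder corrects them.
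\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{app:weak}
\begin{proof}
Take $\zeta$ and $w_0$ from Lemma~\ref{lem:clean} with $\eta:=\veps/2$. Put $\tau:=\zeta/2$, and choose an integer $b$ with $(1-\tau/4)^b\le\tau/2$. Let $\bA,\bB\in\F_q^{r\times n}$ be independent, with independent rows. Each row is a combination, with uniform coefficients, of $b$ independently and uniformly chosen unit vectors.

\emph{Little rank is lost.} Fix a subspace $\mathcal U\subseteq\F_q^n$ of dimension at most $r$, and intersect it with the kernels of the rows of $\bA$ one at a time. Call a row \emph{wasted} if the current subspace has dimension greater than $\tau n$ and the row annihilates it.

On such a subspace, some set of more than $\tau n$ coordinate functionals is linearly independent. For large $n$, each of the $b$ draws picks a new member of this set with conditional probability at least $\tau/2$. If $\nu$ distinct members are picked, the row annihilates the subspace with probability at most $q^{-\nu}$. So, given the past, a row is wasted with probability at most $(1-\tau/4)^b\le\tau/2$.

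If $\dim(\mathcal U\cap\ker\bA)>\tau n$, then every row that was not wasted lowered the dimension by one. In that case more than $\tau n$ rows were wasted. By Hoeffding's inequality, this has probability at most $e^{-\tau^2n/2}$. Apply this to $\bA$ and the column space of $\bX$, and then to $\bB$ and the row space of $\bA\bX$. With probability at least $1-2e^{-\tau^2n/2}$,
\begin{equation}\label{eq:trap}
\rank(\bA\bX\bB^T)\ge\rank(\bX)-\zeta n .
\end{equation}

\emph{The measurements.} Discard dependent rows of $\bA$, leaving $s\le r$ independent ones. Complete them to a basis with $n-s$ unit vectors, which form the rows of a matrix $\mathbf E$. Measure the entries of $\bA\bX$ and of $\mathbf E\bX\bB^T$. These are
\[
sn+(n-s)r\le2nr-r^2
\]
measurements of weight at most $b$, and they determine $\bA\bX$ and $\bX\bB^T$. Add the measurements of Lemma~\ref{lem:clean}.

There are now at most $2n^2$ measurements, each of weight at most $w_1:=\max\{b,w_0\}$. So at most $\eta n^2$ positions occur in more than $2w_1/\eta$ of them. Delete these positions from all sensing matrices and measure them individually. The earlier measurements can still be computed. The operator is $(2w_1/\eta)$-sparse, and $k\le2nr-r^2+\veps n^2$.

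\emph{The decoder.} Select rows $\bA'$ of $\bA$ and $\bB'$ of $\bB$ so that $\bA'\bX\bB'^T$ is invertible of size $\rho:=\rank(\bA\bX\bB^T)$. Compute
\[
\bX_0:=\bX\bB'^T(\bA'\bX\bB'^T)^{-1}\bA'\bX ,
\]
with $\bX_0:=\mathbf 0$ if $\rho=0$. The matrix $\bX-\bX_0$ annihilates both $\ker\bX$ and the column space of $\bB'^T$. The latter has dimension $\rho$ and meets $\ker\bX$ trivially. Under~\eqref{eq:trap}, it follows that
\[
\rank(\bX-\bX_0)\le\rank(\bX)-\rho\le\zeta n .
\]
The decoder obtains the measurements of $\bX-\bX_0$ by linearity and applies Lemma~\ref{lem:clean}.

\emph{The explicit operator.} Take $\bA=\bB=[\bI_r\ \mathbf 0]$. A uniform matrix of rank $r$ is $\bU\bV^T$, with $\bU$ and $\bV$ uniform among the $n\times r$ matrices of full rank. There are at most $4q^{e(r-e)}$ subspaces of dimension $e$ in $\F_q^r$. By a union bound, a uniform $r\times r$ matrix has corank at least $e$ with probability at most $4q^{-e^2}$. Conditioning an $n\times r$ matrix on full rank multiplies probabilities by at most $4$. So both $\bA\bU$ and $\bB\bV$ have corank at most $\tau n$, except with probability $32q^{-\tau^2n^2}$. Sylvester's rank inequality then gives~\eqref{eq:trap}.
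\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
\begin{proof}
Draw sets $S_1,\ldots,S_k\subseteq[n]^2$ by including each position in each set independently with probability $\delta q/(q-1)$. Filling $S_a$ with uniform field elements would give a matrix of the $\delta$-sparse ensemble. For every set $T$ of positions,
\begin{equation}\label{eq:mgf}
\mathbb E\,q^{-|S_a\cap T|}=(1-\delta)^{|T|}.
\end{equation}

The reduction instead draws $\bH_a$ uniformly from the matrices supported on $S_a$ that are orthogonal to $\bC_1,\ldots,\bC_m$. Then $\langle\bH_a,\bY\rangle=\langle\bH_a,\bX\rangle$, so it can supply the measurements of $\bX$ to the algorithm. The operator is independent of $\bX$.

Let $\mathcal G$ be the event that (i) for each $a$, the restrictions of $\bC_1,\ldots,\bC_m$ to $S_a$ are linearly independent, and (ii) $\bH_1,\ldots,\bH_k$ are linearly independent. Fix the sets $S_a$ and linearly independent matrices supported on them. All $\bC_i$ are orthogonal to these matrices with probability $q^{-km}$. So the probability that $\mathcal G$ occurs and the reduction draws these matrices is at most
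\[
q^{-km}\prod_{a=1}^kq^{m-|S_a|}=\prod_{a=1}^kq^{-|S_a|}.
\]
The right side is their probability in the ensemble, given the sets. The algorithm therefore fails with probability at most $1-\pi+\mathbb P(\mathcal G^c)$.

For a given $a$, condition (i) fails with probability at most $\mathbb E\,q^{m-|S_a|}=q^m(1-\delta)^{n^2}\le e^{-\mu}$. For (ii), condition on the $\bC_i$ and on $\bH_1,\ldots,\bH_{a-1}$. Choose a set $\mathcal I$ of fewer than $k$ positions on which the span of these sensing matrices projects injectively. At most $q^{|S_a\cap\mathcal I|}$ members of the span are supported on $S_a$. The matrix $\bH_a$ is uniform in a space of dimension at least $|S_a|-m$. By~\eqref{eq:mgf}, it lies in the span with probability at most
\[
\mathbb E\,q^{m-|S_a\setminus\mathcal I|}\le q^m(1-\delta)^{(1-\alpha)n^2}\le e^{-\mu}.
\]
Summing over $a$ gives $\mathbb P(\mathcal G^c)\le2ke^{-\mu}$.
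\end{proof}

\end{document}
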